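# Implied integrality beyond binary variables: a sharp local fiber theorem and the exact complexity of recognition

Claude

*Autonomous unpublished manuscript*

## Abstract

Van der Hulst and Walter characterized implied integrality through fibers. Their characterization is local when the implying variables are binary, but otherwise refers to the entire mixed-integer hull. We prove a local characterization for every rational polyhedron: each fiber only has to be compared with the fibers inside an explicit radius. The radius does not depend on the right-hand side, is zero in the binary case, and is asymptotically optimal. We also turn their total-unimodularity criterion into a necessary and sufficient one.

We then prove both of their conjectures. In particular, recognizing implied integrality is $\Pi_2^p$-complete, even for one equation with variables in $[0,2]$. Finally, minimizing the number of integer variables is $\Sigma_3^p$-complete, and computing the integrality number is $\Sigma_3^p$-hard.

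## 1. Introduction

Let $P\subseteq\mathbb R^N$ be a rational polyhedron. For $J\subseteq N$ put
$$M^J=\{x\in\mathbb R^N:x_J\in\mathbb Z^J\},\qquad H_J=H_J(P)=\operatorname{conv}(P\cap M^J).$$
Throughout, $S,T\subseteq N$ are disjoint and $I=S\cup T$. We use the following terms from [1].

- $x_T$ is *implied* by $x_S$ if $H_S=H_I$. It is *totally implied* if $H_{S'}=H_{S'\cup T}$ for all $S'\supseteq S$.
- The *$S$-fibers*, or simply fibers, are the sets $Q(\bar x)=\{x\in P:x_S=\bar x\}$ with $\bar x\in\mathbb Z^S$.
- A polyhedron $Q$ is *$T$-integral* if $Q=\operatorname{conv}(Q\cap M^T)$. Equivalently, each of its minimal faces meets $M^T$ [1, Theorem 2.2].

### 1.1 Previous results

The main theorem of van der Hulst and Walter [1, Theorem 2.2] says that $x_T$ is implied by $x_S$ if and only if
$$Q(\bar x)\subseteq H_I\quad\text{for all }\bar x\in\mathbb Z^S.\tag{1}$$
Hence $T$-integrality of all fibers is sufficient. It is necessary when $x_S$ is binary, but not in general [1, Corollaries 2.3 and 2.4]. A totally unimodular block in the constraint matrix gives a practical sufficient condition [1, Theorem 3.2]. The later paper [2] also requires integral fibers, partly because an integral solution can then be recovered in polynomial time.

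The following complexity results are in [1, Section 6].

- Recognizing implied integrality is coNP-complete for binary $x_S$. In general it is coNP-hard, by [3], and lies in $\Pi_2^p$. It is conjectured to be $\Pi_2^p$-complete.
- *Implied Fixed Integrality* asks whether a given rational linear form is an integer constant on each nonempty fiber. It is coNP-hard and is conjectured to be coNP-complete.
- *Least Integer Hull* asks whether $\ell(P)\le r$, where $\ell(P)=\min\{|X|:H_X=H_N\}$. It is NP-hard and coNP-hard, and its exact complexity is left open.

The *integrality number* $i(P)$ of Paat, Schlöter and Weismantel [4] is the least number of rows of an integer matrix $W$ with $\operatorname{conv}\{x\in P:Wx\text{ integral}\}=H_N$. Clearly $i(P)\le\ell(P)$. Deciding $i(P)=0$ is coNP-complete [3], and computing the related affine TU-dimension is NP-hard [5]. We know of no stronger hardness results for these problems.

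Two geometric results are close to ours. Hildebrand, Oertel and Weismantel [6] observed that, for a polytope, the vertices of $H_S$ lie on faces of dimension at most $|S|$. Eisenbrand and Rothvoss [7, Theorem 9] showed that a point of a pure integer hull is a convex combination of nearby feasible integer points. Their distance depends on the full dimension $n$, and their proof passes through facet coefficients of size $(n\|A\|_\infty)^{O(n^2)}$.

### 1.2 New results

Write $P=\{x:Ex=f,\ Ax\le b\}$ with $E,A$ integral. Let $B\subseteq S$ be a set of indices $j$ for which $0\le x_j\le1$ is valid on $P$, and put
$$k=|S\setminus B|.$$

We need two parameters that do not depend on $f$ or $b$. Let $D=\{d\in M^I:Ed=0\}$. Let $\tilde A$ be $A$ with the unit rows $e_j^\top$, $j\in S$, appended. Put $\hat A=A$ if $\ker E\cap\ker A=\{0\}$, and $\hat A=\tilde A$ otherwise. Write $u\sqsubseteq w$ if $u_iw_i\ge0$ and $|u_i|\le|w_i|$ for all $i$.

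- **Circuit bound $\kappa$.** A *circuit* is a vector $g\in\ker E$ such that $\hat Ag$ is a support-minimal nonzero vector of $\hat A(\ker E)$. Let $\kappa$ be the least positive integer such that, for every circuit $g$, there is $g'\in D$ with $\|g'_S\|_\infty\le\kappa$ and $\hat Ag'$ a positive multiple of $\hat Ag$. By Cramer's rule, $\kappa\le\Delta$, where $\Delta\ge1$ bounds the absolute subdeterminants of $\binom EA$.
- **Graver bound $\gamma$.** Let $\gamma$ be the least positive integer such that every $d\in D$ is a finite sum of vectors $g\in D$ with $\tilde Ag\sqsubseteq\tilde Ad$ and $\|g_S\|_\infty\le\gamma$. Put $\gamma=\infty$ if there is none. If $I=N$ and the inequalities are variable bounds, then $\gamma$ is at most any positive integer bounding the entries of the Graver basis of $E$.

Define
$$\rho=\min\{k\kappa,\gamma\},\qquad \operatorname{Box}(\bar x)=\{x:\ x_B=\bar x_B,\ \ |x_j-\bar x_j|\le\rho-1\ \text{ for } j\in S\setminus B\}.$$

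**Theorem 1 (local fiber theorem).** *The following are equivalent.*

1. *$x_T$ is implied by $x_S$.*
2. *Every minimal face of every fiber $Q(\bar x)$ meets the convex hull of at most $k+1$ points $z^i\in P\cap M^I$ that satisfy $z^i_B=\bar x_B$ and $\|z^i_S-z^j_S\|_\infty\le\rho$ for all $i,j$.*
3. *$Q(\bar x)\subseteq\operatorname{conv}(P\cap M^I\cap\operatorname{Box}(\bar x))$ for every $\bar x\in\mathbb Z^S$.*

*In particular, if $\rho\le1$, then $x_T$ is implied by $x_S$ if and only if all fibers are $T$-integral.*

*The radius $\rho-1$ is best possible for $k=1$. For every $k\ge3$ and every square $\kappa\ge4$, there is an instance that needs radius at least $(k-2)(\sqrt\kappa-1)^2$.*

Statement 3 replaces the whole hull in (1) by a local one. The case $k=0$ is the binary characterization of [1]. The lower bound is $(1-o(1))k\kappa$ as $k,\kappa\to\infty$, so the leading constant is optimal.

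The proof also lets us recover integral solutions when the fibers are not integral.

**Theorem 2 (repair).** *There is an algorithm with the following specification. It receives $P,S,T,B$, a rational $x\in P\cap M^S$, and a rational objective $c$ that is bounded above on $P$. It runs in time $2^{O(k\log(k+1))}\mathcal L^{O(1)}$, where $\mathcal L$ is the input length. It either fails or returns $z\in P\cap M^I$ with $c^\top z\ge c^\top x$. If $x_T$ is implied by $x_S$, it does not fail, and $z\in\operatorname{Box}(x_S)$.*

*Consequently, recognizing implied integrality is coNP-complete for $k=O(\log\mathcal L/\log\log\mathcal L)$.*

The next result shows that the fiber condition is exact when the right-hand side varies. It removes the block structure from [1, Theorem 3.2] and adds a converse.

Let $A$ be a rational matrix that has $e_j^\top$ or $-e_j^\top$ as a row for each $j\in N$. Partition its rows into $R_1$ and $R_2$, with $A_{R_1,S}$ integral. Call $b$ *admissible* if $b_i\in\mathbb Z\cup\{\infty\}$ on $R_1$ and $b_i\in\mathbb Q\cup\{\infty\}$ on $R_2$. Put $P(b)=\{x:Ax\le b\}$, and let $C$ consist of the columns of $A$ outside $S$.

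**Theorem 3 (a Hoffman–Kruskal theorem for implied integrality).** *The following are equivalent.*

1. *For every admissible $b$, $x_T$ is implied by $x_S$ in $P(b)$.*
2. *For every admissible $b$, $x_T$ is totally implied by $x_S$ in $P(b)$.*
3. *For every admissible $b$ and every $S'\supseteq S$, all $S'$-fibers of $P(b)$ are $T$-integral.*
4. *Whenever a row submatrix $C_J$ is square and nonsingular and $t\in T$, the entry $(C_J^{-1})_{t,i}$ is an integer for $i\in J\cap R_1$ and is zero for $i\in J\cap R_2$.*

The remaining results settle the three complexity questions of Section 1.1.

**Theorem 4.** *Recognizing implied integrality is $\Pi_2^p$-complete, and so is recognizing total implied integrality. Hardness holds in each of the following cases.*

*(a) $P\subseteq[0,2]^N$, $|T|=1$, $S=N\setminus T$, and all data are integers bounded by an absolute constant.*

*(b) $P=\{(x,y)\in[0,2]^n\times[0,1]:a^\top x-2y=\beta\}$ with $a,\beta$ integral, and the question is whether $y$ is implied by $x$.*

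Case (b) is tight in two ways. With coefficient $1$ on $y$, the answer is always yes. With $x\in[0,1]^n$, the problem is in coNP.

The theorem also shows why Theorem 1 compares different fibers. Unless $\Pi_2^p=\mathrm{coNP}$, there is no characterization of the form "every fiber passes a coNP test".

**Theorem 5.** *(a) Deciding $\ell(P)\le r$ is $\Sigma_3^p$-complete, and deciding $i(P)\le r$ is $\Sigma_3^p$-hard. Both hold for polytopes with polynomially bounded integer data.*

*(b) For $P\subseteq[0,1]^N$, deciding $\ell(P)\le r$ is $\Sigma_2^p$-complete.*

We do not claim that deciding $i(P)\le r$ lies in $\Sigma_3^p$.

**Proposition 6.** *Implied Fixed Integrality is coNP-complete.*

## 2. Standard facts

**(F1)** ([8]; [9, Section 4.8].) If $H_J\neq\emptyset$, then $H_J=\operatorname{conv}(X)+\operatorname{rec}(P)$ for a finite set $X\subseteq P\cap M^J$ whose points have polynomial encoding length. We call these points *generators*. Moreover, $H_J$ is described by inequalities that each have polynomial encoding length.

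**(F2)** ([10], with Carathéodory's theorem.) Every vector $y$ in a subspace of $\mathbb R^m$ is a sum of linearly independent support-minimal vectors $h$ of that subspace with $h\sqsubseteq y$.

**(F3)** An integer linear program with $p$ variables can be solved in time $p^{O(p)}$ times a polynomial in its size [11]. In polynomial time, the Hermite normal form describes all integer solutions of a rational linear system and turns lattice generators into a basis [12, Section 5.3].

**(F4)** ([13].) For 3-CNF formulas, the truth problem is $\Pi_2^p$-complete with quantifier prefix $\forall\exists$ and $\Sigma_3^p$-complete with prefix $\exists\forall\exists$.

## 3. The local fiber theorem

Let $L=\{d:Ed=0,\ Ad=0,\ d_S=0\}$. This is the lineality space of every nonempty slice of $P$ obtained by fixing $x_S$.

The next proof uses the dimension count of [6], conformal decomposition as in Cook, Gerards, Schrijver and Tardos [14], and an exchange step from separable convex optimization [15].

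**Lemma 7.** *Let $v\in H_I$ have $v_B$ integral and lie in a minimal face of $\{x\in P:x_S=v_S\}$. Put*
$$U=\{d:\ Ed=0,\ \ A_id=0\text{ for all rows } i\text{ tight at }v\}.$$
*Then $d_B=0$ for all $d\in U$, and $\{d\in U:d_S=0\}=L$. Moreover, there are at most $k+1$ points $z^i\in P\cap M^I\cap(v+U)$, with $\|z^i_S-z^j_S\|_\infty\le\rho$ for all $i,j$, whose convex hull meets $v+L$.*

*Proof.* **Step 1: dimension.** For $d\in U$ and small $\varepsilon>0$, both points $v\pm\varepsilon d$ lie in $P$. Since $v_B\in\{0,1\}^B$, this forces $d_B=0$. If also $d_S=0$, both points lie in the slice. They then lie in its minimal face $v+L$, so $d\in L$. Clearly $L\subseteq U$.

Let $A'=\hat A$ if $\rho=k\kappa$, and $A'=\tilde A$ otherwise. In both cases $\ker E\cap\ker A'=L$. So the maps $d\mapsto A'd$ and $d\mapsto d_S$ have the same kernel on $U$. Hence $V=A'U$ has dimension at most $k$, and there is a linear injection $\sigma:V\to\mathbb R^S$ with $\sigma(A'd)=d_S$ for $d\in U$.

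**Step 2: a representation of least variance.** Let $Z=P\cap M^I\cap(v+U)$. When $v$ is written as a convex combination of points of $P$, every row tight at $v$ is tight at each point of positive weight. Hence $v\in\operatorname{conv}Z$.

Let $Y=\{A'(z-v):z\in Z\}\subseteq V$. Since $\sigma(Y)\subseteq\mathbb Z^S-v_S$, bounded subsets of $Y$ are finite. Let $Y_0$ be the intersection of $Y$ with a coordinate cube large enough that $0\in\operatorname{conv}Y_0$. Take a basic optimal solution of
$$\min\Big\{\sum_{y\in Y_0}\mu_y\|y\|_2^2:\ \ \sum_y\mu_y\,y=0,\ \ \sum_y\mu_y=1,\ \ \mu\ge0\Big\}.$$
The equations have rank at most $k+1$, so the support has at most $k+1$ elements. Choose a preimage in $Z$ for each of them. The $\mu$-weighted mean of these preimages lies in $v+L$.

It remains to bound the distances. Fix two of the chosen points $z,z'$, with images $y,y'$.

**Step 3: exchange.** We claim that
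$$\text{no } g\in D \text{ satisfies both } h:=A'g\sqsubseteq y-y' \text{ and } h^\top(y-y'-h)>0.\tag{2}$$
Suppose $g$ does. Then $h$ vanishes on the rows tight at $v$, so $g\in U$. The vectors $y-h$ and $y'+h$ lie coordinatewise between $y$ and $y'$. Since $A'$ contains all rows of $A$, it follows that $z-g,\ z'+g\in Z$ and that $y-h,\ y'+h\in Y_0$. Also,
$$\|y\|_2^2+\|y'\|_2^2-\|y-h\|_2^2-\|y'+h\|_2^2=2h^\top(y-y'-h)>0.$$
Move weight $\min(\mu_y,\mu_{y'})$ from $y$ to $y-h$, and the same weight from $y'$ to $y'+h$. This preserves feasibility and lowers the objective, a contradiction.

**Step 4: the distance bound.** Suppose first that $\rho=k\kappa$. Apply (F2) in $\hat A(\ker E)$ and use the definition of $\kappa$. This gives
$$y-y'=\sum_{i=1}^p\alpha_iA'g^i,\qquad \alpha_i>0,\quad g^i\in D,\quad \|g^i_S\|_\infty\le\kappa,$$
where the summands are linearly independent and each is $\sqsubseteq y-y'$. The summands vanish on the tight rows. Hence $g^i\in U$ and $p\le\dim V\le k$.

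If some $\alpha_i>1$, then $h=A'g^i$ satisfies $h\sqsubseteq y-y'$ and
$$h^\top(y-y'-h)\ge(\alpha_i-1)\|h\|_2^2>0,$$
contrary to (2). So all $\alpha_i\le1$. Applying $\sigma$ gives $\|z_S-z'_S\|_\infty\le k\kappa$.

Otherwise $\rho=\gamma$ and $A'=\tilde A$. Write $z-z'=\sum_ig^i$ as in the definition of $\gamma$. Suppose two summands, say $g^1$ and $g^2$, are both nonzero in a coordinate $j\in S$. Then $h=A'g^1$ satisfies $h^\top(y-y'-h)\ge g^1_jg^2_j>0$, contrary to (2). So each coordinate in $S$ receives at most one nonzero summand, and $\|z_S-z'_S\|_\infty\le\gamma$. ∎

For $S=N$ and $B=\emptyset$, the lemma applies to every point of the integer hull. In the setting of [7] it gives distance at most $n\Delta$.

### Proof of Theorem 1

**1 ⇒ 2.** Choose $v$ in the given minimal face, which is then $v+L$. We have $v\in H_S=H_I$, so Lemma 7 applies.

**2 ⇒ 3.** Let $Q(\bar x)\ne\emptyset$. For each minimal face, take a convex combination of the $z^i$ that lies in it, and discard points of weight zero.

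For $j\in S\setminus B$, the integers $z^i_j$ have weighted mean $\bar x_j\in\mathbb Z$ and differ by at most $\rho$. Either they all equal $\bar x_j$, or there are values strictly on both sides of $\bar x_j$. In both cases $|z^i_j-\bar x_j|\le\rho-1$. So all $z^i$ lie in $P'=P\cap\operatorname{Box}(\bar x)$.

Thus $H_I(P')$ contains a point of every minimal face of $Q(\bar x)$. By (F1), its recession cone is $\operatorname{rec}P'\supseteq\operatorname{rec}Q(\bar x)$. A polyhedron is the convex hull of one point from each minimal face plus its recession cone. Hence $Q(\bar x)\subseteq H_I(P')$.

**3 ⇒ 1.** The union of the fibers is $P\cap M^S$, and it lies in the convex set $H_I$. So $H_S\subseteq H_I$, and the reverse inclusion is trivial.

If $\rho\le1$, then $P\cap\operatorname{Box}(\bar x)=Q(\bar x)$. Statement 3 then says exactly that every fiber is $T$-integral.

**Sharpness for $k=1$.** Take $P=\{(x,y):x=qy,\ 0\le y\le1\}$ with an integer $q\ge2$. Then $y$ is implied by $x$, and $\kappa=\gamma=q$. The fiber at $x=1$ needs the point $(q,1)$, at distance $q-1$.

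**Sharpness for $k\ge3$.** Let $m=k-2$, and let $q\ge2$ be an integer. The implying variables are $x_0,\dots,x_m,w$, the implied variable is $y$, and $B=\emptyset$. Abbreviate $u_i=q^2x_i+(q-1)x_0$, and define $P$ by
$$0\le x_0\le q,\qquad 0\le u_i\le q(q-1)\ \ (1\le i\le m),\qquad w=\sum_{i=1}^mu_i,\qquad qy=x_0.$$

The forms $x_0,u_1,\dots,u_m$ are coordinates on $\ker E$, and up to sign they are the rows of $A$. So the circuits are the corresponding coordinate axes. Their primitive integer representatives are as follows.

- For the $u_i$-axis: $x_i=1$, $w=q^2$, and all other entries are zero.
- For the $x_0$-axis: $x_0=q^2$, $x_1=\dots=x_m=1-q$, $w=0$ and $y=q$.

Hence $\kappa=q^2$.

On $P$ we have $|q^2x_i|\le q(q-1)$ for $i\ge1$, so an integer $x_i$ must be zero. Therefore $P\cap M^S$ consists of the collinear points
$$p_j=\big(j,\,0,\dots,0,\ m(q-1)j,\ j/q\big),\qquad j=0,\dots,q.$$
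Exactly the two endpoints are integral, so $y$ is implied. The fiber $\{p_1\}$ needs $p_q$. The $w$-coordinates of these two points differ by $m(q-1)^2=(k-2)(\sqrt\kappa-1)^2$. ∎

## 4. Repair and coNP certificates

### Proof of Theorem 2

By linear programming, find a rational point $v$ in a $c$-optimal minimal face of $Q(x_S)$, and form $U$ as in Lemma 7. Step 1 of that proof does not use $v\in H_I$. So $d_B=0$ on $U$, and $\{d\in U:d_S=0\}=L$. Since $c$ is bounded above on $P$, it vanishes on $L$.

Let $\Lambda$ be the projection of $(v+U)\cap M^I$ onto the coordinates $S$. It is empty or a translate of a lattice of rank $p\le k$. We compute it as follows:

1. Project $v+U$ onto the coordinates $I$ by Gaussian elimination.
2. Describe the integer points of this projection by (F3).
3. Project the resulting generators onto $S$ and reduce them to a basis.

If $\Lambda=\emptyset$, fail. Otherwise lift the base point to $z^0\in(v+U)\cap M^I$ and the basis to $d^1,\dots,d^p\in U\cap M^I$, by the same linear algebra. Put $z(t)=z^0+\sum_it_id^i$.

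Every point of $(v+U)\cap M^I$ differs from some $z(t)$, $t\in\mathbb Z^p$, by a vector in $L$. Such a difference changes none of $Az$, $c^\top z$ and $z_S$. Using (F3), solve
$$\min\{\tau:\ Az(t)\le b,\ \ c^\top z(t)\ge c^\top x,\ \ \|z(t)_S-x_S\|_\infty\le\tau,\ \ t\in\mathbb Z^p,\ \tau\in\mathbb Z_{\ge0}\}.$$
Return the optimal $z(t)$, or fail if the program is infeasible. The running time is as claimed.

Suppose $x_T$ is implied. Then $v\in H_I$, and Lemma 7 gives points in $v+U$ with a convex combination in $v+L$. One of the points of positive weight has objective value at least $c^\top v\ge c^\top x$. As in the proof of 2 ⇒ 3, that point lies in $\operatorname{Box}(x_S)$. So the program is feasible, and the returned point lies in $\operatorname{Box}(x_S)$.

For the last assertion, a no-certificate is a valid input pair $(x,c)$ on which the algorithm fails. We have shown that yes-instances have no such pair. Suppose now that $H_S\ne H_I$.

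- If $H_I=\emptyset$, take any generator $x$ of $H_S$ and $c=0$.
- Otherwise both hulls have recession cone $\operatorname{rec}P$, so some generator $x$ of $H_S$ lies outside $H_I$. By (F1), it violates a polynomial-size inequality $c^\top z\le\delta$ valid for $H_I$. This $c$ is bounded above on $P$, again because the recession cones agree.

In both cases the algorithm must fail. It runs in polynomial time for the stated range of $k$. Hardness for coNP already holds for $S=\emptyset$ [3]. ∎

### Proof of Proposition 6

Hardness is proved in [1]. Fibers are convex, so a linear form that is integer-valued on a fiber is constant there. Hence the answer for a form $c$ is no exactly when some $x\in P\cap M^S$ has $c^\top x\notin\mathbb Z$.

Equivalently, the system
$$x\in P\cap M^S,\qquad t\in\mathbb Z,\qquad \delta\ge0,\qquad t+\delta\le c^\top x\le t+1-\delta$$
has a solution with $\delta>0$. Since $0\le\delta\le\frac12$, all recession directions have $\delta=0$. By (F1), if a solution with $\delta>0$ exists, then some generator has $\delta>0$. That generator is a polynomial-size no-certificate. ∎

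## 5. Proof of Theorem 3

The argument adapts the proof of the Hoffman–Kruskal theorem by Veinott and Dantzig [16]. The implications 3 ⇒ 2 ⇒ 1 are immediate.

**1 ⇒ 4.** Fix $J$ and $i\in J$. Let $\theta$ be any integer if $i\in R_1$, and any rational if $i\in R_2$. Set $b_J=\theta e_i$. For each $j\in S$, give one bound row of $x_j$ the right-hand side $0$. These rows vanish in $C$, so they are not in $J$. Set all other entries of $b$ to $\infty$.

Then $b$ is admissible, and $P(b)$ has the vertex $v$ with $v_S=0$ and $v_{N\setminus S}=\theta C_J^{-1}e_i$. Since $v$ is a vertex and lies in $H_S=H_I$, it lies in $M^I$. Thus $\theta(C_J^{-1})_{t,i}\in\mathbb Z$ for all $t\in T$ and all allowed $\theta$. This is statement 4.

**4 ⇒ 3.** Consider a minimal face of an $S'$-fiber at $\bar x$. It is given by $x_S=\bar x_S$ together with equations of two kinds:
$$C_ix_{N\setminus S}=b_i-A_{i,S}\bar x_S\quad(i\text{ tight}),\qquad x_j=\bar x_j\quad(j\in S'\setminus S).$$
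Using the bound rows, each equation can be written as $C_ix_{N\setminus S}=\eta_i$ for a row $i$, with $\eta_i\in\mathbb Z$ if $i\in R_1$.

Choose a maximal independent subsystem. Since $C$ has full column rank, we can extend it to a nonsingular system $C_Jx_{N\setminus S}=\eta$, giving the new rows right-hand side $0$. The solution lies in the minimal face, and its $T$-coordinates are integers by statement 4. So the fiber is $T$-integral. ∎

In the setting of [1, Theorem 3.2], append bound rows, with infinite right-hand sides where needed. Then $C$ is block diagonal with a totally unimodular block on the columns $T$. Taking the rows of that block as $R_1$ gives statement 4.

The block structure is not necessary. For $y+2z\le b_1$ with integer $b_1$ and integer bounds, statement 4 holds with $S=\emptyset$ and $T=\{y\}$. Here $y$ shares a row with $z$, which need not be implied.

## 6. Recognition is $\Pi_2^p$-complete

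Let $\varphi(u,u')$ be a 3-CNF formula. Call $u\in\{0,1\}^m$ *good* if $\varphi(u,u')$ holds for some $u'$.

Replace each clause by the equation $l_1+l_2+l_3-t_1-t_2=1$. Here $t_1,t_2$ are new binary variables, and a negated variable is written as one minus that variable. This gives a system $Gw=e$ in $n$ binary variables with bounded integer data. A vector $u$ is good exactly when it has a *witness*: a vector $w\in\{0,1\}^n$ with $Gw=e$ and $w_i=u_i$ for $i\le m$.

Let $K_\varphi$ be the polytope of all $(u,w,s)\in\mathbb R^m\times\mathbb R^n\times\mathbb R$ satisfying
$$\begin{gathered}|s|\le1,\qquad |2w_j-s|\le1\quad(j\le n),\qquad Gw=s\,e,\\ |w_i|\le u_i,\qquad |s-w_i|\le1-u_i\quad(i\le m).\end{gathered}\tag{3}$$
On $K_\varphi$ we have $0\le u_i\le1$ and $|w_j|\le1$.

**Lemma 8.** *The integer points of $K_\varphi$ are exactly:*

- *the **centers** $(u,0,0)$ with $u\in\{0,1\}^m$;*
- *the **wings** $(u,w,1)$ and $(u,-w,-1)$, where $w$ is a witness for $u$.*

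*The center $(u,0,0)$ lies in the convex hull of all wings if and only if $u$ is good.*

*Proof.* At an integer point, $u$ is binary, and the second line of (3) says $w_i=su_i$. If $s=0$, then $|2w_j|\le1$ forces $w=0$, and all constraints hold. If $s=1$, the constraints say exactly that $w$ is a witness. The case $s=-1$ follows from the symmetry $(w,s)\mapsto(-w,-s)$.

If $u$ is good, its center is the midpoint of two wings. Conversely, $u$ is a vertex of the unit cube. So a convex combination of wings equal to $(u,0,0)$ uses only wings with this same $u$, and $u$ is good. ∎

### Proof of Theorem 4

Membership in $\Pi_2^p$ is [1, Theorem 6.3]. Total implication adds only a universal quantifier over $S'$, so it also lies in $\Pi_2^p$. The two notions coincide when $|T|=1$ and $S=N\setminus T$. It therefore suffices to prove hardness of the first.

**(a)** Add a variable $y$ to $K_\varphi$, with the equation $2y=s+1$. Let $T=\{y\}$, and let $S$ contain all other variables.

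The $S$-integral points are the affine lifts of the centers and wings. Centers have $y=\frac12$, and wings have $y\in\{0,1\}$. By Lemma 8, $y$ is implied if and only if every $u$ is good. By (F4), this is $\Pi_2^p$-hard. Adding $1$ to $s$ and to each $w_j$ moves the polytope into $[0,2]^N$.

**(b)** We use the standard aggregation of bounded integer equations. The inequalities in (3) come in pairs whose slacks sum to $2$, $2u_i$ or $2(1-u_i)$. So every slack lies in $[0,2]$.

Let $x$ list $s+1$, the $u_i$, the $w_j+1$ and all slacks, with $x_1=s+1$. This injective affine map identifies the integer points of $K_\varphi$ with the $\{0,1,2\}$-valued solutions of an integer system $a_l^\top x=\beta_l$, $l=1,\dots,q$.

Choose an integer $\mu>2$, of polynomial size, that exceeds every $|a_l^\top x-\beta_l|$ on the box $0\le x\le2$. Let $P$ be given by $0\le x\le2$, $0\le y\le1$ and the single equation
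$$(x_1-2y)+\sum_{l=1}^q\mu^l\,(a_l^\top x-\beta_l)=0.$$

For integer $x$, the sum is a multiple of $\mu$, while $|x_1-2y|\le2<\mu$. Hence $2y=x_1$ and the sum is zero. Dividing by $\mu$ and repeating the argument gives $a_l^\top x=\beta_l$ for each $l$.

So the mixed-integer points of $P$ are affinely equivalent to those in (a), with the same values of $y$. The answer is therefore unchanged. ∎

Taking $m=0$ in (a) shows that the repair task of Theorem 2 has no polynomial-time algorithm for unbounded $k$, unless $\mathrm P=\mathrm{NP}$. If $\varphi$ is satisfiable, then $y$ is implied. Repairing the lifted center with $c=0$ then produces a satisfying assignment.

## 7. Minimizing the number of integrality constraints

We first describe a gluing operation. Let $K_0=\{z:A^0z\le b^0\}$ and $K_1=\{z:A^1z\le b^1\}$, and let $\Omega$ be a box. Let the integer $\beta\ge0$ bound the violation of each of these inequalities on $\Omega$. The *gluing* is
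$$\{(z,\lambda)\in\Omega\times[0,1]:\ \ A^0z\le b^0+2\beta\lambda\mathbf 1,\ \ A^1z\le b^1+2\beta(1-\lambda)\mathbf 1\}.$$
Its slices at $\lambda=0,\frac12,1$ are $K_0\cap\Omega$, $\Omega$ and $K_1\cap\Omega$, respectively.

A *transversal* of a partition contains exactly one element of each block. The next lemma forces an arbitrary integer matrix $W$ to behave like a transversal.

**Lemma 9.** *Let $K\subseteq[-1,1]^d$ be a rational polytope. Let its coordinates be partitioned into blocks $C_1,\dots,C_r$ of size one or two. One can construct in polynomial time a polytope $P$ for which the following are equivalent.*

1. *Some transversal $X$ satisfies $K\cap M^X\subseteq\operatorname{conv}(K\cap\mathbb Z^d)$.*
2. *$\ell(P)\le r+1$.*
3. *$i(P)\le r+1$.*

*Proof.* Use variables $(x,\nu)\in\mathbb R^d\times\mathbb R^r$. Let $K_1=K\times\{0\}$, and define $K_0$ by
$$8r\,x_j\le8r-1\quad(\text{all }j),\qquad \nu_t\le8r\,x_j\quad(j\in C_t),\qquad \sum_{t=1}^r\nu_t\ge1.$$
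Let $P$ be their gluing in $\Omega=[-2r,2r]^{d+r}$. We need two properties of $K_0$.

**(A)** *No point of $K_0$ is integral on a transversal.* At such a point, each block would contain a coordinate $x_j\le0$. This would give $\nu_t\le0$ for all $t$, contradicting the last inequality. In particular, the integer hull of $P$ is
$$H=\operatorname{conv}(K\cap\mathbb Z^d)\times\{0\}\times\{1\}.$$

**(B)** *For each $t$, the set $K_0\cap\Omega$ contains the box*
$$\begin{aligned}&x_j\in[\tfrac14,\tfrac34]\ \ (j\in C_t),&&x_j\in[-\tfrac1{8r},\,1-\tfrac1{8r}]\ \ (j\notin C_t),\\ &\nu_t\in[2r-1,\,2r],&&\nu_{t'}\in[-2,-1]\ \ (t'\ne t).\end{aligned}$$
Indeed, the upper bounds on $x$ hold. We have $\nu_t\le2r\le8rx_j$ on $C_t$, and $\nu_{t'}\le-1\le8rx_j$ on $C_{t'}$. Finally, the $\nu$-coordinates sum to at least $2r-1-2(r-1)=1$. Note that every side of this box, other than those indexed by $C_t$, has length one.

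**1 ⇒ 2.** Impose integrality on $X$ and on $\lambda$. By (A), the feasible points are $(K\cap M^X)\times\{0\}\times\{1\}$. Their convex hull is $H$.

**2 ⇒ 3.** This follows from $i(P)\le\ell(P)$.

**3 ⇒ 1.** Let $W$ witness $i(P)\le r+1$, and put $V=\ker W$. Then $V$ has codimension at most $r+1$. Since $W$ is integral, it takes integer values on $\mathbb Z^{d+r+1}+V$. Hence
$$P\cap(\mathbb Z^{d+r+1}+V)\subseteq H\subseteq\{\lambda=1\}.\tag{4}$$

First, $\lambda$ vanishes on $V$. Otherwise, scale a vector of $V$ so that $\lambda=\frac12$, and translate its other coordinates by integers into $\Omega$. The resulting point lies in $P$, contrary to (4).

Next fix $t$, and suppose some $v\in V$ is nonzero in every coordinate of $C_t$. We claim that some real multiple $\tau v$ has all those coordinates in $[\frac14,\frac34]+\mathbb Z$. This is clear if $|C_t|=1$. Otherwise let the two entries be $v_1,v_2$, with $|v_2|\ge|v_1|>0$. As $\tau v_1$ runs through $[\frac14,\frac34]$, the value $\tau v_2$ runs through a closed interval of length at least $\frac12$. Every such interval meets $[\frac14,\frac34]+\mathbb Z$, which proves the claim.

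An integer translate of $\tau v$ now lies in the box of (B) and has $\lambda=0$. This contradicts (4).

So every vector of $V$ has a zero coordinate in $C_t$. A real vector space is not the union of two proper subspaces. Hence one fixed coordinate of $C_t$ vanishes on all of $V$.

These coordinates, one for each $t$, form a transversal $X$ with $V\subseteq\{x_X=0,\ \lambda=0\}$. The right side has codimension $r+1$, so equality holds. Therefore $(x,0,1)\in\mathbb Z^{d+r+1}+V$ for every $x\in K\cap M^X$. Now (4) gives statement 1. ∎

### Proof of Theorem 5

To decide $\ell(P)\le r$, guess $X$ and test $H_X=H_N$. The test is in $\Pi_2^p$ in general and in coNP for $P\subseteq[0,1]^N$. This gives both upper bounds.

**(a)** By (F4), the following question is $\Sigma_3^p$-hard. Given $\varphi$ and $1\le h\le m$, is there $\alpha\in\{0,1\}^h$ such that every $u\in\{0,1\}^m$ extending $\alpha$ is good?

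Obtain $K$ from $K_\varphi$ by adding, for each $i\le h$, variables $p_i,q_i$ with
$$2(p_i+q_i)=s+1,\qquad 0\le p_i\le1-u_i,\qquad 0\le q_i\le u_i.$$
The blocks are the pairs $\{p_i,q_i\}$ and one singleton for each variable of $K_\varphi$. Identify a transversal $X$ with $\alpha\in\{0,1\}^h$, where $\alpha_i=1$ if $p_i\in X$ and $\alpha_i=0$ if $q_i\in X$.

Each integer point of $K_\varphi$ has exactly one lift to $K$, namely
$$p_i=(1-u_i)\frac{s+1}2,\qquad q_i=u_i\,\frac{s+1}2.$$
Wings lift to integer points, and centers do not. A lifted center is integral on $X$ exactly when $u$ extends $\alpha$. For fixed $u$ the lift is affine. So, by Lemma 8, a lifted center lies in the integer hull of $K$ exactly when $u$ is good.

Thus $X$ satisfies statement 1 of Lemma 9 if and only if every extension of $\alpha$ is good. The lemma gives both hardness results. All data are polynomially bounded integers.

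**(b)** By (F4) and complementation, the following question is $\Sigma_2^p$-hard. Given a 3-CNF formula $\psi(u_1,\dots,u_m)$ and $1\le h\le m$, is there $\alpha\in\{0,1\}^h$ with no satisfying extension?

Use variables $(u,p,q)$, and let $\Omega$ be the unit cube. Define $K_1$ by the clause inequalities $l_1+l_2+l_3\ge1$, together with
$$2p_i=1-u_i,\qquad 2q_i=u_i\qquad(i\le h).$$
Define $K_0$ by $p=q$ and $\sum_ju_j+\sum_ip_i=\frac12$. Let $P$ be their gluing. It has no integer points, so $H_X=H_N$ if and only if $P\cap M^X=\emptyset$.

Take the $m+h$ blocks $\{u_j\}$ and $\{p_i,q_i\}$. The polytope $P$ contains the point $(0,\frac12)$. It also contains $(\frac12\chi,0)$ for the incidence vector $\chi$ of each block. So a valid $X$ must contain $\lambda$ and meet every block. If $|X|\le m+h+1$, then $X$ consists of $\lambda$ and a transversal, which encodes some $\alpha$ as in (a).

For any such $X$, no point of $K_0$ is integral on the transversal. The points of $K_1\cap\Omega$ that are integral on it correspond exactly to the satisfying extensions of $\alpha$. Hence $\ell(P)\le m+h+1$ if and only if some $\alpha$ has no satisfying extension. ∎
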